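\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Large Sumsets from Small Subsets: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Leader and Tiba proved that if $A$ and $B$ are subsets of $\Z_p$ of comparable sizes, with $|A|+|B|$ not too close to $p$, then $B$ has a subset $B'$ of bounded size with $|A+B'|\ge |A|+|B|-1$. They also proved a sharp inverse theorem: if no such subset beats this bound by more than $r$, where $r$ is small, then $B$ lies in an arithmetic progression of size $|B|+r$.

We give a short proof of both theorems in full. Apart from the usual inverse theorem for the complete sumset in $\Z_p$, which the original proof also uses, it needs only counting. In particular, it avoids the arithmetic removal lemma, and the bound it gives for $|B'|$ is polynomial in the parameters.
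\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof that the Cauchy--Davenport bound can be attained with a bounded number of elements from one of the two summands. Here and below, $p$ is a prime.

The theorem of Cauchy~\cite{Cauchy} and Davenport~\cite{Dav} says that non-empty sets $A,B\subset\Z_p$ satisfy $|A+B|\ge\min(p,|A|+|B|-1)$. Vosper~\cite{Vosper} found the cases of equality, and the cases of near-equality are described by versions of Freiman's $3k-4$ theorem modulo $p$ (see Grynkiewicz~\cite{Gbook,G}). Bollob\'as, Leader and Tiba~\cite{BLT} discovered that both the bound and the inverse theorem survive when only boundedly many elements of $B$ may be used.

\subsection{The direct result in $\Z_p$}
The following is Theorem 4 of~\cite{BLT}. (We use the numbering of the arXiv version.)

\begin{theorem}\label{direct}
Given $\alpha,\beta>0$, there is a constant $c$ with the following property. If $A$ and $B$ are non-empty subsets of $\Z_p$ with
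\begin{equation}\label{sizes}
\alpha|B|\le |A|\le \alpha^{-1}|B| \quad\text{and}\quad |A|+|B|\le(1-\beta)p,
\end{equation}
then some $B'\subset B$ with $|B'|\le c$ satisfies $|A+B'|\ge|A|+|B|-1$.
\end{theorem}

\subsection{The inverse result in $\Z_p$}
Next is Theorem 7 of~\cite{BLT}, in the stronger form proved in Section 6 of that paper, where $\varepsilon$ does not depend on $\alpha$.

\begin{theorem}\label{inverse}
Given $\beta>0$, there is an $\varepsilon>0$ such that for each $\alpha>0$ some constant $c$ has the following property. Let $A,B\subset\Z_p$ have size at least $2$ and satisfy \eqref{sizes}, and let $r\le\varepsilon\min(|A|,|B|)$ be an integer. If
\[
|A+B'|\le|A|+|B|-1+r
\]
for all $B'\subset B$ with $|B'|\le c$, then $B$ lies in an arithmetic progression of size at most $|B|+r$.
\end{theorem}

We obtain both theorems from a single quantitative statement. For non-empty sets $A,B\subset\Z_p$ with $|A|+|B|<p$, put
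\begin{equation}\label{nK}
n=\min\big(|A|,\ |B|,\ p-|A|-|B|\big)\quad\text{and}\quad K=\frac{|A|+|B|}{n}\ge2.
\end{equation}

\begin{theorem}\label{main}
Let $A,B\subset\Z_p$ have size at least $2$, with $|A|+|B|<p$. Then there is a set $B'\subset B$ with $|B'|\le10^{13}K^3$ such that either
\begin{enumerate}
\item[(i)] $|A+B'|>|A|+|B|-1+n/5000$, or
\item[(ii)] $B$ lies in an arithmetic progression of size at most $|A+B'|-|A|+1$.
\end{enumerate}
\end{theorem}

It follows that we may take $c=O(\alpha^{-3}+\beta^{-3})$ and $\varepsilon=\beta/5000$ above. The sizes of these constants were asked about in~\cite{BLT}.

\subsection{Earlier work}
The proof in~\cite{BLT} has two stages, and so does ours. One shows that $A$ and $B$ may be assumed to be close to intervals, and the other obtains the exact bound for such sets.

For the first stage, Bollob\'as, Leader and Tiba iterate a theorem of Shao~\cite{Shao}, which rests on Green's arithmetic removal lemma~\cite{Green}. They then apply the $3k-4$ theorem modulo $p$, and argue separately that $B$ has no outlying points. We replace everything but the $3k-4$ theorem by two elementary lemmas, which never discard a point of $B$. For the second stage, they cut both sets into three blocks, construct a suitable modulus for each block, and count within residue classes. We use instead a covering by translates of one interval.

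Fox, Luo, Pham and Zhou~\cite{FLPZ} showed that three elements suffice in Theorem~\ref{direct} when $|A|=|B|$ is at most a small multiple of $p$. Jing and Mudgal~\cite{JM} proved an analogue for connected compact groups with $|A|\ge|B|$, quoting an inverse theorem for popular products. Neither result gives Theorem~\ref{direct} or~\ref{inverse} in general.

Several of our ideas are borrowed. Choosing translates greedily until no translate adds much comes from~\cite{FLPZ}. Lemma~\ref{dyson} uses Dyson's transform~\cite{Dyson} to control numbers of representations, as in Pollard's theorem~\cite{Pollard}, and its last assertion is a weak form of that theorem. The idea of shrinking one set of a nearly extremal pair in order to find almost-periods appears in Tao~\cite{Tao}. The use of the endpoints of $B$ together with random elements is from~\cite{BLT}, and Claim B in Section 3 is a streamlined form of the treatment there of the stray points of $A$.

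\subsection{Structure}
Section 2 states the one result that we quote. Section 3 deals with sets close to intervals, and Section 4 reduces the general case to that one. Section 5 poses a question.

\subsection{Notation}
Intervals such as $[x,y]$ and $[x,y)$ consist of integers, and are identified with their images in $\Z_p$. The letters $n$ and $K$ always have the meaning given in \eqref{nK}. Logarithms are natural.

\section{Prerequisites}

We need the following form of the $3k-4$ theorem modulo $p$. It concerns only the complete sumset.

\begin{theorem}\label{freiman}
Let $X,B\subset\Z_p$ have size at least $2$, with $|X|+|B|<p$. Suppose that $|X+B|=|X|+|B|-1+r$, where
\[
100r\le\min\big(|X|,\ |B|,\ p-|X|-|B|\big).
\]
Then there are arithmetic progressions $I\supset X$ and $J\supset B$, with the same common difference, such that $|I\setminus X|\le r$ and $|J\setminus B|\le r$.
\end{theorem}

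Here $r\ge0$ by the Cauchy--Davenport theorem, and the case $r=0$ is Vosper's theorem~\cite{Vosper}. Grynkiewicz~\cite[Theorem 1.3]{G} proves the conclusion whenever
\[
r+2\le0.0527\min(|X|,|B|)\quad\text{and}\quad |X+B|\le p-9(r+2)
\]
(his $r$ is our $r-1$). For $r\ge1$ our hypothesis implies both inequalities, as $r+2\le3r$.

The earlier version~\cite[Theorem 21.8]{Gbook}, used in~\cite{BLT}, would serve equally well with worse constants. Some result of this kind is unavoidable: since $|A+B'|\le|A+B|$, Theorem~\ref{inverse} itself contains one.

\section{Sums in $\Z_p$: the Case of Near-Intervals}

We begin with the exact bound. The idea is to write down a target set of about the right size, and to cover it by a few translates of $A$. The holes of $A$ make the target larger than necessary, and this pays for the points we miss.

\begin{lemma}\label{intervals}
Let $A,B\subset\Z_p$, with $|A|+|B|<p$ and $n\ge100$. Suppose that $I=[0,\ell]$ and $J=[0,m]$ are intervals in $\Z_p$ such that $\{0,m\}\subset B\subset J$ and
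\[
|A\setminus I|,\ |I\setminus A|,\ |J\setminus B|\le n/100.
\]
Then some $B'\subset B$ with $|B'|\le12K\log(6K)$ satisfies $|A+B'|\ge|A|+m$.
\end{lemma}

\begin{proof}
Put $w=\lfloor n/4\rfloor\ge n/5$. Each of $|I|$, $|J|$ and $p-(\ell+m+1)$ is at least $0.98n$. Partition $\Z_p$ into the four intervals
\[
L=[-w,w),\qquad M=[w,\ell-w],\qquad R=(\ell-w,\ell+w],\qquad F=(\ell+w,p-w),
\]
and let $h=|M\setminus A|$ and $f=|A\cap F|$. Our target is the set
\[
T=(A\cap L)\ \cup\ (M+J)\ \cup\ \big((A\cap R)+m\big).
\]
The intervals $L$, $M+J$ and $R+m$ are consecutive, with total size $\ell+m+1+2w<p$, so they are disjoint. Hence
\[
|T|=|A\cap L|+|M|+m+|A\cap R|=|A|+m+h-f.
\]
It is therefore enough to cover all but $h$ points of $T$, and also $f$ points outside $T$.

\medskip
{\bf Claim A.} {\em Some $B'\subset B$ of size at most $6K+\lceil6K\log(6K)\rceil$ has $|T\setminus(A+B')|\le h$.}

\smallskip
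We have $|M|\ge n/3$, while consecutive elements of $B$ differ by at most $n/100+1$. So $M+B=M+J$. Let $B_0\subset B$ be minimal with $M+B_0=M+J$. Then $B_0$ contains $0$ and $m$. No point lies in three of the intervals $M+b$ with $b\in B_0$, since the middle one would be redundant. As $|M+J|\le|I|+|J|-2w\le Kn$, we get $|B_0|\le6K$. Every point of $T$ missed by $A+B_0$ lies in $(M\setminus A)+B_0$, so there are at most $6Kh$ such points, all in $M+J$.

Any $x\in M+J=[w,\ell+m-w]$ has
\[
\min\big(x+1,\ \ell+m-x+1,\ |I|,\ |J|\big)\ge w
\]
representations in $I+J$. It thus has at least $w-n/50\ge n/6$ representations in $A+B$. So for a uniformly random $b\in B$, the probability that $x\in A+b$ is at least $n/(6|B|)\ge1/(6K)$. If we add $\lceil6K\log(6K)\rceil$ independent random elements of $B$ to $B_0$, the expected number of points of $T$ still missed is at most $6Kh\,e^{-\log(6K)}=h$. This proves Claim A.

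\medskip
{\bf Claim B.} {\em If $B'\subset B$ and $|(A+B')\setminus T|<f$, then for some $b\in B$ the set $A+b$ has at least $f/(6K)$ points outside $T\cup(A+B')$.}

\smallskip
The set $T$ has $|A\setminus I|-f$ points outside $I+J$. Hence $T\cup(A+B')$ has at most $|A\setminus I|\le n/100$ points outside $I+J$. On the other hand, for $a\in F$ the interval $[a,a+m]$ meets $[\ell+m+1,p-1]$, the complement of $I+J$, in
\[
\min\big(|J|,\ a-\ell,\ p-a,\ p-(\ell+m+1)\big)\ge w
\]
points. So for each $a\in A\cap F$ there are at least $w-n/50\ge n/6$ elements $b\in B$ with $a+b\notin T\cup(A+B')$. Averaging over $b\in B$ proves Claim B.

\medskip
Now take $B'$ from Claim A, and enlarge it using Claim B until $A+B'$ has at least $f$ points outside $T$. This takes at most $\lceil6K\rceil$ steps. At the end
\[
|A+B'|\ge|T|-h+f=|A|+m,
\]
and $|B'|\le12K+2+6K\log(6K)\le12K\log(6K)$.
\end{proof}

\section{Sums in $\Z_p$: the General Case}

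Here is an outline of the reduction. Choosing elements of $B$ greedily, we either make $S=A+B'$ large, or reach a point where every translate $A+b$ lies almost entirely in $S$. We would like to apply Theorem~\ref{freiman}, but for this we need a complete sumset to be small. Dyson's transform provides a set $Q$ of translations that hardly move $S$, and these turn out to hardly move $A$ either. We then keep only those $x\in A$ for which $x+Q$ lies mostly in $A$. The set $X$ of such points is almost all of $A$, and $X+B$ is hardly larger than $S$.

The first lemma finds $Q$.

\begin{lemma}\label{dyson}
Let $0<s\le N$, and suppose that $t=s^2/(8N)\ge1$. Let $U,V,W\subset\Z_p$ satisfy $|U|,|V|\ge t$, $|U|+|V|\le p$ and $|W|\le N$. Suppose that $u+v\notin W$ for at most $st$ pairs $(u,v)\in U\times V$. Then there are sets $Y,Q\subset\Z_p$ with $|Y|\ge|U|+|V|-s$ and $|Q|\ge t/2$ such that
\[
|(Y+q)\setminus W|\le2s\quad\text{for all }q\in Q.
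\]
In particular, $|W|\ge|U|+|V|-3s$.
\end{lemma}

\begin{proof}
Call a pair $(y,z)$ {\em bad} if $y+z\notin W$. Consider all pairs of sets $(Y,Z)$ such that $|Y|,|Z|\ge t$, $|Y|+|Z|=|U|+|V|$, and $Y\times Z$ contains at most $st$ bad pairs. One of these is $(U,V)$. Choose one with $|Z|$ minimal; by symmetry, $|Z|\le|Y|$.

It suffices to show that $|Z|\le s$. Indeed, then $|Y|\ge|U|+|V|-s$, and the average of $|(Y+z)\setminus W|$ over $z\in Z$ is at most $st/|Z|\le s$. So we may take for $Q$ the set of those $z\in Z$ for which this quantity is at most $2s$.

Suppose then that $|Z|>s$. Since $st\le s^2/8$, at least half of the pairs in $Y\times Z$ have their sum in $W$. By the Cauchy--Schwarz inequality, the number $E$ of solutions to $y+z=y'+z'$ with $y,y'\in Y$ and $z,z'\in Z$ satisfies
\[
E\ge\frac{|Y|^2|Z|^2}{4N}>2t|Y|^2.
\]
Writing $\rho(x)=|Z\cap(Y+x)|$, we also have
\[
E=\sum_x\rho(x)^2=\sum_d|Y\cap(Y+d)|\,|Z\cap(Z+d)|.
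\]
As $\sum_x\rho(x)=|Y||Z|\le|Y|^2$, the first sum gives an $x_0$ with $\rho(x_0)\ge t$. In the second sum, the term $d=0$ is at most $t|Y|^2$, and $\sum_d|Y\cap(Y+d)|=|Y|^2$. So there is a $d\ne0$ with $|Z\cap(Z+d)|\ge t$.

The sequence $x_0,x_0+d,x_0+2d,\dots$ runs through all of $\Z_p$, and $\rho$ is not identically $|Z|$, because $|Y|<p$. Let $x$ be the first term with $\rho(x)<|Z|$. Either $x=x_0$, or else $Z\subset Y+x-d$, in which case $Z\cap(Z+d)\subset Z\cap(Y+x)$. In both cases $t\le\rho(x)<|Z|$.

Now apply Dyson's transform: put
\[
Y'=Y\cup(Z-x)\quad\text{and}\quad Z'=Z\cap(Y+x).
\]
Then $|Y'|+|Z'|=|Y|+|Z|$ and $t\le|Z'|<|Z|$. The map $(y,z)\mapsto(z-x,y+x)$ preserves sums and injects $(Y'\setminus Y)\times Z'$ into $Y\times(Z\setminus Z')$. Hence $Y'\times Z'$ has no more bad pairs than $Y\times Z$, contradicting the minimality of $|Z|$.
\end{proof}

The second lemma is our substitute for the removal lemma.

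\begin{lemma}\label{removal}
Let $A,B\subset\Z_p$ be non-empty, with $|A|+|B|<p$. Let $N=2(|A|+|B|)$ and $0<s<n/10$, and suppose that $t=s^2/(8N)\ge1$. Suppose also that $S\subset\Z_p$ satisfies
\[
|S|\le|A|+|B|+s\quad\text{and}\quad|(A+b)\setminus S|\le st/N\ \text{ for all }b\in B.
\]
Then there is a set $X\subset A$ with $|A\setminus X|\le20s$ and $|X+B|\le|A|+|B|+25s$.
\end{lemma}

\begin{proof}
At most $st/2$ pairs in $A\times B$ have their sum outside $S$. Let $Y$ and $Q$ be given by Lemma~\ref{dyson} for $(U,V,W)=(A,B,S)$, so that $|S|-|Y|\le2s$. Translating $Y$ and $Q$ in opposite directions, we may assume that $0\in Q$, and so $|Y\setminus S|\le2s$.

Fix $q\in Q$. We have $|(S-q)\setminus Y|=|S|-|Y|+|Y\setminus(S-q)|\le4s$, and therefore
\begin{equation}\label{Speriod}
|(S-q)\setminus S|\le6s.
\end{equation}
To get a similar bound for $A$, let $W=S\cup(S-q)$, so that $|W|\le|A|+|B|+7s\le N$. Let $U$ be a largest subset of $A\cup(A-q)$ with $|U|+|B|\le p$. At most $st$ pairs in $U\times B$ have their sum outside $W$, so the last assertion of Lemma~\ref{dyson} gives
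\[
|U|+|B|\le|W|+3s\le|A|+|B|+10s<p.
\]
Thus $U$ is the whole of $A\cup(A-q)$, and
\begin{equation}\label{Aperiod}
|A\setminus(A-q)|\le10s.
\end{equation}

Let $X$ be the set of $x\in A$ such that $x+q\in A$ for at least half of the elements $q\in Q$. Summing \eqref{Aperiod} over $Q$ gives $|A\setminus X|\le20s$.

Finally, let $y=x+b$ with $x\in X$ and $b\in B$. At least $|Q|/2$ points of $y+Q$ lie in $A+b$, and at most $st/N\le t/8\le|Q|/4$ of these lie outside $S$. So $y\in S-q$ for at least $|Q|/4$ elements $q\in Q$. Summing \eqref{Speriod} over $Q$, we see that at most $24s$ points outside $S$ have this property. Hence $|X+B|\le|S|+24s$, as required.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
If $|B|\le10^{13}K^3$, take $B'=B$. If (i) fails, then Theorem~\ref{freiman} with $X=A$ gives (ii). So we may assume that $n\ge|B|/K>10^{13}K^2$. Put
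\[
s=\frac{n}{5000},\qquad N=2Kn,\qquad t=\frac{s^2}{8N}=\frac{n}{4\cdot10^8K}\ge1,\qquad\Delta=\frac{st}{N}=\frac{n}{4\cdot10^{12}K^2}.
\]

Start with a one-element set $B_1\subset B$. As long as $|A+B_1|\le|A|+|B|+s$ and some $b\in B$ has $|(A+b)\setminus(A+B_1)|>\Delta$, add such a $b$ to $B_1$. Since $|B|+s\le Kn$, this process stops with
\[
|B_1|\le2+Kn/\Delta\le10^{13}K^3.
\]
If now $|A+B_1|>|A|+|B|+s$, then (i) holds with $B'=B_1$. Otherwise Lemma~\ref{removal} applies to $S=A+B_1$, and yields $X\subset A$ with
\[
|A\setminus X|\le20s\quad\text{and}\quad|X+B|\le|X|+|B|+45s\le|X|+|B|-1+46s.
\]
As $100\cdot46s\le n-20s$, Theorem~\ref{freiman} gives progressions $I\supset X$ and $J\supset B$, with the same common difference, such that each of $|A\setminus I|$, $|I\setminus A|$ and $|J\setminus B|$ is at most $46s\le n/100$.

Shorten $J$ so that its endpoints lie in $B$. After dilating both sets and translating each of them, we may assume that $I=[0,\ell]$ and $J=[0,m]$. Lemma~\ref{intervals} now provides $B'\subset B$ with $|B'|\le12K\log(6K)$ and $|A+B'|\ge|A|+|J|-1$, which is (ii).
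\end{proof}

\begin{proof}[Proof of Theorems~\ref{direct} and~\ref{inverse}]
Condition \eqref{sizes} implies that
\[
n\ge\beta\min(|A|,|B|)\quad\text{and}\quad K\le K_0=\max(1+\alpha^{-1},\beta^{-1}).
\]
Take $c=10^{13}K_0^3$ and $\varepsilon=\beta/5000$. If $A$ or $B$ is a singleton, then $|B|\le c$, and Theorem~\ref{direct} holds with $B'=B$. Otherwise, let $B'$ be as in Theorem~\ref{main}. Each of (i) and (ii) implies that $|A+B'|\ge|A|+|B|-1$, which proves Theorem~\ref{direct}. In the setting of Theorem~\ref{inverse} we have $r\le n/5000$, so (i) fails. By (ii), the set $B$ lies in a progression of size at most $|A+B'|-|A|+1\le|B|+r$.
\end{proof}

\section{Open Problems}

We have not tried to optimise the constants. The factor $K^3$ comes from the greedy process; once the sets are known to be close to intervals, $O(K\log K)$ elements are enough. In the other direction, the bound $|A+B'|\le|A||B'|$ shows that $c$ must grow at least like $1/\alpha$, and the random example in~\cite{BLT} shows that $c$ must also grow as $\beta\to0$.

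\medskip
{\bf Question.} {\em For $\alpha,\beta\le1/2$, does Theorem~\ref{direct} hold with $c=O(\alpha^{-1}\log\beta^{-1})$?}

\end{document}
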